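# The approximability of degreewidth: almost-logarithmic hardness and a polylogarithmic algorithm

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aboulker, Oijid, Petit, Rocton and Simon proved that deciding whether a digraph has degreewidth at most $k$ is NP-complete for every $k\ge1$, even for 1-subdivisions of multi-digraphs. We prove that, on the same class, it is NP-hard to distinguish degreewidth at most 1 from degreewidth greater than $(\log n)^{1-\varepsilon}$. We also give an $O(\log^4 n)$-approximation in time $n^{O(\log n)}$ and an $n^\varepsilon$-approximation in polynomial time, for all digraphs. So the hardness gap is optimal up to the exponent of the logarithm, unless NP has quasi-polynomial algorithms.

## 1. Introduction

Given an ordering $\prec$ of the vertices of a digraph $D$, an arc $ab$ is *backward* if $b\prec a$. The *degreewidth* $\operatorname{dw}(D)$ is the minimum, over all orderings, of the maximum number of backward arcs incident with a vertex. Thus $\operatorname{dw}(D)\le1$ exactly when $D$ has a feedback arc set that is a matching. Throughout, $n$ is the number of vertices and $\log$ is to base 2.

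### Previous results

Davot, Isenmann, Roy and Thiebaut [5] introduced degreewidth. They showed that on tournaments it is NP-hard to compute and has a 3-approximation. Keeney and Lokshtanov [7] gave a fixed-parameter algorithm for semi-complete digraphs, and proved that deciding $\operatorname{dw}(D)\le 2$ is NP-complete in general.

Aboulker et al. [1] proved that deciding $\operatorname{dw}(D)\le k$ is NP-complete for every $k\ge1$, even for 1-subdivisions of multi-digraphs. The case $k=1$ also appears in Borsik and Madarasi [3, Theorem 3.7]. Aboulker et al. also proved [1, Lemma 3.1] that
$$\operatorname{dw}(D)\le\Delta_{\min}(D):=\max_v\min\{d^+(v),d^-(v)\}.\tag{1}$$

These hardness results exclude approximation ratios below 2. I know of no stronger lower bound, and of no earlier approximation algorithm for general digraphs.

### New results

**Theorem 1.**

(a) For every fixed $\varepsilon\in(0,1)$, it is NP-hard to distinguish $\operatorname{dw}(D)\le1$ from $\operatorname{dw}(D)>(\log n)^{1-\varepsilon}$, even for 1-subdivisions of multi-digraphs.

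(b) There is a constant $c>0$ such that, on the same class, no polynomial-time algorithm distinguishes $\operatorname{dw}(D)\le 1$ from $\operatorname{dw}(D)>c\log n/\log\log n$, unless $\mathrm{NP}\subseteq\mathrm{DTIME}(n^{O(\log\log n)})$.

(c) For every fixed $r\ge2$, it is NP-hard to distinguish $\operatorname{dw}(D)\le1$ from $\operatorname{dw}(D)=r$ for oriented graphs with $\Delta_{\min}(D)=r$.

Part (a) implies the main theorem of [1] for all $k$ at once, and it rules out every constant-factor approximation. By (1), the gap in (c) is the largest possible for that class.

**Theorem 2.** Given a digraph $D$ and an integer $16\le\Lambda\le n$, one can compute deterministically, in time $n^{O(\log n/\log\Lambda)}$, an integer $k$ with
$$k\le\operatorname{dw}(D)\le\rho k,\qquad \rho=O(\Lambda^3\log^4n).$$
A randomized algorithm finds an ordering with at most $\rho k$ backward arcs at each vertex within the same expected time.

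Taking $\Lambda=16$ gives ratio $O(\log^4n)$ in time $n^{O(\log n)}$. Taking $\Lambda=\lceil n^{\varepsilon/4}\rceil$ gives ratio $n^\varepsilon$ in time $n^{O(1/\varepsilon)}$ for large $n$. Hence the exponent in Theorem 1(a) cannot be raised above 4 unless $\mathrm{NP}\subseteq\mathrm{DTIME}(n^{O(\log n)})$.

The same rounding method improves the $O(\sqrt n)$-approximations for min-max $s$–$t$ cut and min-max correlation clustering (Section 5).

### Ideas used from elsewhere

The gadget of parallel paths is the transfer digraph of [1]. Decoding Label Cover from small certificates of a promise satisfiability problem follows Austrin, Guruswami and Håstad [2]. Our certificates are small for the same reason that monotone functions of low sensitivity have small certificates (Nisan [10]).

The algorithm uses a Sherali–Adams relaxation [12] and balls with truncated geometric radii, as in Linial and Saks [8]. Its new ingredient is a recursive repair of the boundary of each ball, using smaller balls in conditioned distances.

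## 2. Hardness

### 2.1 Label Cover

A *projection game* consists of a bipartite graph with sides $U,U'$, an alphabet $[q]$ with $q\ge2$, and a relation $\Pi_e\subseteq[q]^2$ for each edge $e$ that is the graph of a partial function. Its *value* is the largest fraction of edges $e=uw$ whose pair of labels lies in $\Pi_e$, over all labellings of the vertices. We use two published results.

* **Moshkovitz–Raz [9].** There are an absolute constant $C\ge1$ and a polynomial-time algorithm with the following property. Given a 3-SAT formula of size $N$ and an integer $g\ge2$ with $g^C\le\log N$, it outputs a projection game with $\log q\le g^C$. The value is 1 if the formula is satisfiable, and at most $1/g$ otherwise.
* **Dinur–Steurer [6].** If a projection game has value at most $\delta$, then its $t$-fold parallel repetition has value at most $(4\delta)^{t/4}$.

For $g\ge16$ we have $(4/g)^{t/4}\le g^{-t/8}$. Combining the two results gives the following.

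**Fact 3.** Let $g\ge16$, $g^C\le\log N$ and $g^t\ge r^{16}$. In time $N^{O(t)}$, a formula of size $N$ can be turned into a game whose graph has size $N^{O(t)}$ and whose alphabet satisfies $\log q\le tg^C$. The value is 1 if the formula is satisfiable, and at most $r^{-2}$ otherwise.

### 2.2 From games to clauses

Fix $r\ge2$. We use Boolean variables, two of which are called $\top$ and $\bot$, and three kinds of clauses:

* *implications* $z\to z'$;
* *forks* $z\to z_1\vee\dots\vee z_r$;
* *joins* $z_1\wedge\dots\wedge z_r\to z$.

A *solution* is an assignment with $\top=1$ and $\bot=0$ that satisfies every clause. It is *strong* if, in addition, every fork with $z=1$ has at most one $z_i=0$, and every join with $z=0$ has at most one $z_i=1$.

Given a game, let $\mathcal I$ be the family of subsets of $[q]$ that are unions of at most $r$ intervals, including the empty set. Then $|\mathcal I|\le q^{2r}$. Using $\mathcal I$ instead of all subsets is what keeps the reduction small.

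For $u\in U$, $w\in U'$ and $S,T\in\mathcal I$, introduce variables $x_{u,S}$ and $y_{w,T}$. Their intended meanings are "the label of $u$ is in $S$" and "the label of $w$ is not in $T$". The clauses are as follows.

1. For all $u$ and $w$: $\ \top\to x_{u,[q]}$ and $y_{w,[q]}\to\bot$.
2. For every edge $e=uw$ and all $S,T\in\mathcal I$ with $(S\times T)\cap\Pi_e=\varnothing$: $\ x_{u,S}\to y_{w,T}$.
3. For all $u$ and $w$, and all pairwise disjoint nonempty intervals $I_1,\dots,I_r$ with union $S$:
$$x_{u,S}\to\bigvee_{i=1}^r x_{u,S\setminus I_i},\qquad \bigwedge_{i=1}^r y_{w,S\setminus I_i}\to y_{w,S}.$$

The size of this system is at most $q^{O(r)}$ times the size of the game's graph.

List the variables in this order: $\top$, then the $x_{u,S}$ by decreasing $|S|$, then the $y_{w,T}$ by increasing $|T|$, then $\bot$. In every clause, each variable on the left precedes each variable on the right.

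**Lemma 4.** If the game has value 1, the system has a strong solution. If the game has value at most $r^{-2}$, the system has no solution.

*Proof.* Given a labelling that satisfies every edge, give the variables their intended values. Clauses of types 1 and 2 hold. In a clause of type 3, a label in $S$ lies in exactly one $I_i$. So the assignment is a strong solution.

Conversely, take any solution. For each $u$, choose a smallest $S_u\in\mathcal I$ with $x_{u,S_u}=1$. Such a set exists by type 1. If $|S_u|\ge r$, then by splitting intervals we can partition $S_u$ into exactly $r$ nonempty intervals. The corresponding fork then gives a smaller set with value 1, a contradiction. Hence $|S_u|<r$.

In the same way, the joins show that a smallest $T_w\in\mathcal I$ with $y_{w,T_w}=0$ has $|T_w|<r$.

By type 2, $S_u\times T_w$ meets $\Pi_e$ for every edge $e=uw$. Label each non-isolated vertex independently and uniformly from its set. Each edge is satisfied with probability at least $(r-1)^{-2}>r^{-2}$. ∎

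### 2.3 From clauses to digraphs

For $m\in\{1,r\}$ we build a digraph $H_m$ from vertex-disjoint *blocks*. A block has a set of *entries*, a set of *exits*, and a *soft* arc from every entry to every exit. The notation $X\Rightarrow Y$ means that we add a *hard* arc from every vertex of $X$ to every vertex of $Y$.

* Each variable $z$ has a block with entries $z^-$ and exits $z^+$, where $|z^-|=|z^+|=r$.
* For each implication $z\to z'$, add $z^+\Rightarrow (z')^-$.
* Each fork $z\to\bigvee z_i$ has a block with a set $X$ of $m$ entries and with exits $b_1,\dots,b_r$. Add $z^+\Rightarrow X$ and $\{b_i\}\Rightarrow z_i^-$ for each $i$.
* Each join $\bigwedge z_i\to z$ has a block with entries $a_1,\dots,a_r$ and a set $Y$ of $m$ exits. Add $z_i^+\Rightarrow\{a_i\}$ for each $i$, and $Y\Rightarrow z^-$.
* Add the *closing* arcs $\bot^+\Rightarrow\top^-$.

Every hard arc goes from an exit to an entry.

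**Lemma 5.**

(i) If the system has a strong solution, then $H_m$ has a feedback arc set $F$ consisting of soft arcs. In each block, $F$ is empty, or consists of the $m$ arcs entering one exit $b_i$ of a fork, or consists of the $m$ arcs leaving one entry $a_i$ of a join.

(ii) If the system has no solution, then every ordering of $H_m$ has a backward hard arc, or a block in which all soft arcs are backward.

*Proof.* (i) Colour the block of each variable with the value of that variable. In a fork or join block, colour $X$ or $Y$ with the value of $z$, and colour $b_i$ or $a_i$ with the value of $z_i$. Let $F$ be the set of arcs from colour 1 to colour 0. No hard arc is in $F$, and $F$ has the stated form because the solution is strong.

A directed cycle of $H_m-F$ would be monochromatic, so it would avoid the closing arcs. But $H_m$ without the closing arcs is acyclic. Indeed, blocks are acyclic, and arcs leaving a clause block enter variable blocks. Moreover, after a walk leaves the block of a variable, the next variable block it enters comes later in the list of Section 2.2.

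(ii) Suppose an ordering has all hard arcs forward and at least one forward soft arc in every block. Call a vertex *late* if it does not precede the first vertex of $\top^-$. Two rules follow:

* If all entries of a block are late, then some exit of that block is late.
* If the tail of a hard arc is late, then so is its head.

Set $z=1$ exactly when all of $z^-$ is late. Then $\top=1$. The closing arcs are forward, so no vertex of $\bot^+$ is late, and hence $\bot=0$.

Whenever $z=1$, some vertex of $z^+$ is late. So all implications hold. In a fork with $z=1$, all of $X$ is late, so some $b_i$ is late, and then $z_i=1$. In a join with all $z_i=1$, all the $a_i$ are late, so some vertex of $Y$ is late, and then $z=1$. We have found a solution. ∎

Now define two oriented graphs.

* $D_1$ is obtained from $H_1$ by replacing every hard arc with $2r$ internally disjoint directed paths of length two.
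* $D_2$ is obtained from $H_r$ in the same way, and by also subdividing every soft arc once.

Thus $D_2$ is a 1-subdivision of a multi-digraph. In $D_1$, entries have outdegree at most $r$, exits have indegree at most $r$, and all other vertices have indegree 1. A vertex of $\top^-$ has outdegree $r$ and larger indegree. So $\Delta_{\min}(D_1)=r$.

**Lemma 6.** If the system has a strong solution, then $\operatorname{dw}(D_1)\le1$ and $\operatorname{dw}(D_2)\le1$. If it has no solution, then $\operatorname{dw}(D_1)=r$ and $\operatorname{dw}(D_2)\ge r/2$.

*Proof.* Take $F$ from Lemma 5(i). For $m=1$, it is a matching and a feedback arc set of $D_1$. For $m=r$, take the half of each subdivided arc of $F$ that is incident with $X$ (in a fork) or with $Y$ (in a join). These halves form a matching and a feedback arc set of $D_2$.

Now suppose there is no solution. Take an ordering of $D_1$ or $D_2$, and apply Lemma 5(ii) to its restriction to the vertices of $H_m$.

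If a hard arc $ab$ is backward, then each of its $2r$ paths has a backward arc. So $a$ or $b$ is incident with at least $r$ backward arcs.

Otherwise, all soft arcs of some block are backward. In $D_1$, some vertex of this block is incident with $r$ of them. In $D_2$, the $r^2$ subdivided soft arcs give at least $r^2$ backward arcs, each incident with one of the block's $2r$ vertices. One of these vertices is incident with at least $r/2$ of them.

Finally, $\operatorname{dw}(D_1)\le r$ by (1). ∎

### 2.4 Proof of Theorem 1

Combine Fact 3 with Lemmas 4 and 6. The running time, and hence $n$, is at most
$$2^{O(t\log N+r\,t\,g^C)}.$$
We may assume that $N$ is large.

For (a), take
$$r=\lceil(\log N)^{1-\varepsilon/2}\rceil,\qquad g=\lfloor(\log N)^{\varepsilon/(2C)}\rfloor,\qquad t=\lceil64C/\varepsilon\rceil,$$
and output $D_2$. Then $g^t\ge(\log N)^{16}\ge r^{16}$ and $rg^C\le2\log N$. So the reduction is polynomial and $\log n=O(\log N)$. Hence $r/2>(\log n)^{1-\varepsilon}$.

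For (b), take $r=\lceil\log N\rceil$, $g=16$ and $t=\lceil4\log r\rceil$, and output $D_2$. The time is $N^{O(\log\log N)}$. Since $\log n=O(r\log r)$, we have $r=\Omega(\log n/\log\log n)$.

For (c), keep $r$ fixed, take $g=16$ and $t=\lceil4\log r\rceil$, and output $D_1$. ∎

## 3. A partition lemma

Fix integers $16\le\Lambda\le n$ and $h\ge1$. Put
$$\alpha=1/\Lambda,\qquad M=1+\lceil\Lambda\ln(n\Lambda)\rceil,\qquad Q=3M=O(\Lambda\log n).$$

Let $(W,A)$ be a digraph with $|W|\le n$. A *local distribution* $\mu$ gives a probability distribution on the Boolean variables $(x_v)_{v\in S}$ for each $S\subseteq W$ with $|S|\le h+2$. These distributions must be consistent under taking marginals. Thus $\mu(E)$ is defined for every event $E$ involving at most $h+2$ variables.

Call $\mu$ *$k$-bounded* if, for every vertex $v$ and every conjunction $E$ of at most $h$ literals,
$$\sum_{ab\in A:\ v\in\{a,b\}}\mu(E\wedge x_a\wedge\neg x_b)\le k\,\mu(E).\tag{2}$$
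Write $d(w,v)=\mu(x_w\wedge\neg x_v)$.

**Lemma 7.** Let $\mu$ be $k$-bounded, and let $c_1,\dots,c_\ell\in W$ be distinct *centres*. In time $n^{O(h)}$ one can sample sets $B_1,\dots,B_\ell$ with the following properties.

(i) For every $j$, we have $c_j\in B_j\subseteq\{v:d(c_j,v)\le1/32\}$.

(ii) Let $\iota(v)$ be the least $j$ with $v\in B_j$, or $\ell+1$ if there is none. Call an arc $ab$ *cut* if $\iota(a)<\iota(b)$. For each vertex $v$ there are a random variable $T_v\ge0$ with $\mathbb E\,2^{T_v}\le4$ and a *failure event* of probability at most $(3/\Lambda)^h$. Outside this event, at most $2kQ^3T_v$ cut arcs are incident with $v$.

An ordinary ball may cut many arcs at a vertex near its boundary. We therefore redraw the boundary by removing smaller balls around all points outside it, and redraw those balls recursively. The balls whose boundaries matter to a given vertex form a subcritical branching process.

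*Proof.*

**Step 1: construction.** Let $\lambda_i(v)$ be the literal $x_v$ for even $i$, and $\neg x_v$ for odd $i$. For a sequence $\nu=(w_1,\dots,w_i)$ of vertices, of *depth* $i\le h$, define
$$E_\nu=\lambda_0(w_1)\wedge\dots\wedge\lambda_{i-1}(w_i),\qquad f_\nu(v)=\mu(E_\nu\wedge\lambda_i(v)).$$
In particular, $f_{(w)}(v)=d(w,v)$.

Write $\nu w$ for $\nu$ followed by $w$. Since $\lambda_{i+1}=\neg\lambda_i$, for $i<h$ we have
$$f_{\nu w}(w)=0,\qquad \mu(E_{\nu w})=f_\nu(w)\le f_\nu(v)+f_{\nu w}(v).\tag{3}$$
The inequality follows by splitting the event $E_{\nu w}$ according to the value of $\lambda_i(v)$.

Put $R_i=Q^{1-i}/32$. Independently for every sequence $\nu$ of depth $1\le i\le h$, sample $J_\nu\in\{1,\dots,M\}$ with
$$\Pr[J_\nu\ge j]=(1-\alpha)^{j-1}\qquad(1\le j\le M).$$
Set $\theta_\nu=3R_{i+1}J_\nu$, so that $3R_{i+1}\le\theta_\nu\le R_i$.

Form a tree whose root is the empty sequence. The children of the root are $(c_1),\dots,(c_\ell)$, in this order. The children of a node $\nu$ of depth $1\le i<h$ are the sequences $\nu w$ with $f_\nu(w)>\theta_\nu$, listed according to a fixed order of $W$. For a non-root node $\nu$, define
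$$B_\nu=\begin{cases}\{v:f_\nu(v)\le\theta_\nu\}&\text{if $\nu$ has depth }h,\\[2pt] W\setminus\bigcup_{\tau\text{ child of }\nu}B_\tau&\text{otherwise.}\end{cases}$$
Output $B_j=B_{(c_j)}$. The tree has $n^{O(h)}$ nodes.

We claim that every node $\nu$ of depth $i\ge1$ satisfies
$$\{v:f_\nu(v)\le\theta_\nu-R_{i+1}\}\subseteq B_\nu\subseteq\{v:f_\nu(v)\le\theta_\nu\}.\tag{4}$$
This is clear for $i=h$, and we use downward induction.

If $f_\nu(w)>\theta_\nu$, then $\nu w$ is a child of $\nu$. Since $f_{\nu w}(w)=0$, induction gives $w\in B_{\nu w}$, so $w\notin B_\nu$. This proves the second inclusion.

If $v\notin B_\nu$, then $v\in B_{\nu w}$ for some child $\nu w$. Induction gives $f_{\nu w}(v)\le R_{i+1}$, and (3) gives $f_\nu(v)>\theta_\nu-R_{i+1}$. This proves the first inclusion.

At depth 1, (4) yields (i).

**Step 2: few nodes are active.** Fix $v$ for the rest of the proof. Call a node $\nu$ of depth $i\ge1$

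* *safe* if $f_\nu(v)\le\theta_\nu-2R_{i+1}$;
* *critical* if $\theta_\nu-2R_{i+1}<f_\nu(v)\le\theta_\nu+R_{i+1}$.

The root is *active*. A child of an active node is active if it is critical and none of its earlier siblings is safe. Let $T_v$ be the number of active nodes. The failure event is that some node of depth $h$ is active.

Condition on all the $J$'s of depth at most $i$, where $i<h$. This determines the active nodes of depth $i$ and their lists of children. Let $Z$ be the number of active children of one such node.

For a child $\tau$, the values of $\theta_\tau$ that make it critical form a half-open interval of length $3R_{i+2}$. Hence there is an integer $j_\tau$, depending only on $\mu$, $\tau$ and $v$, such that $\tau$ is critical exactly when $J_\tau=j_\tau$, and safe exactly when $J_\tau>j_\tau$. Split the children into two groups.

* *Children with $j_\tau<M$.* These satisfy $\Pr[\text{critical}]\le\alpha\Pr[\text{critical or safe}]$. Let $Z'$ count the critical children in this group that have no safe child of this group before them. If $Z'\ge j$, then the first $j$ children of the group that are critical or safe are all critical. By independence, $\Pr[Z'\ge j]\le\alpha^j$.
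* *Children with $j_\tau\ge M$.* Each is critical with probability at most $(1-\alpha)^{M-1}\le\alpha/n$. Let $Z''$ count the critical ones. Then $\Pr[Z''\ge j]\le\binom nj(\alpha/n)^j\le\alpha^j$.

The variables $Z'$ and $Z''$ are independent, and $Z\le Z'+Z''$. Since $\alpha\le1/16$,
$$\mathbb EZ\le\frac{2\alpha}{1-\alpha}\le3\alpha,\qquad \mathbb E\,4^Z\le(1-4\alpha)^{-2}<2.\tag{5}$$
So the expected number of active nodes of depth $h$ is at most $(3\alpha)^h$. This bounds the failure probability.

For an active node $\nu$ of depth $i$, let $T(\nu)$ count the active nodes in its subtree, including $\nu$. We claim that $\mathbb E\,2^{T(\nu)}\le4$, conditionally on the $J$'s of depth at most $i$.

At depth $h$ we have $T(\nu)=1$. At smaller depth, the subtrees of the active children are independent once we also condition on the $J$'s of depth $i+1$. Downward induction and (5) give
$$\mathbb E\,2^{T(\nu)}\le2\,\mathbb E\,4^Z\le4.$$
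At the root, this says that $\mathbb E\,2^{T_v}\le4$.

**Step 3: few arcs are heavy.** An arc $ab$ incident with $v$ is *heavy* at an active node $\nu$ of depth $i$ if
$$\mu(E_\nu\wedge x_a\wedge\neg x_b)>R_{i+2}.$$
By (2), at most $k\mu(E_\nu)/R_{i+2}$ arcs are heavy at $\nu$.

If $i\le1$, this number is at most $k/R_3=32kQ^2\le2kQ^3$. If $i\ge2$, both $\nu$ and its parent $\pi$ are critical, so (3) gives
$$\mu(E_\nu)\le f_\pi(v)+f_\nu(v)\le R_{i-1}+2R_i+R_{i+1}\le2R_{i-1}=2Q^3R_{i+2}.$$
In both cases, at most $2kQ^3$ arcs are heavy at $\nu$. So at most $2kQ^3T_v$ arcs are heavy at some active node.

**Step 4: cut arcs are heavy unless failure occurs.** Let $ab$ be a cut arc incident with $v$ that is not heavy at any active node. We show that some node of depth $h$ is active.

Put $(y_i,z_i)=(a,b)$ for odd $i$, and $(y_i,z_i)=(b,a)$ for even $i$. In both cases, $\lambda_i(z_i)\wedge\neg\lambda_i(y_i)$ is the event $x_a\wedge\neg x_b$.

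Say that a node $\tau$ of depth $i\ge1$ *separates* if $y_i\in B_\tau$, while $z_i$ lies neither in $B_\tau$ nor in $B_{\tau'}$ for any earlier sibling $\tau'$.

Since $ab$ is cut, the node $(c_{\iota(a)})$ separates. Suppose $\tau$ separates and has depth $i<h$. By the definition of $B_\tau$, the vertex $y_{i+1}=z_i$ lies in the set of some child of $\tau$, and $z_{i+1}=y_i$ lies in the set of no child. So some child of $\tau$ separates. Hence there is a path from the root to depth $h$ on which all non-root nodes separate.

It remains to show that a separating child $\tau$ of an active node $\nu$ is active. Let $\nu$ have depth $i$, and write $y=y_{i+1}$, $z=z_{i+1}$ and $R=R_{i+2}$. Since $ab$ is not heavy at $\nu$, every child $\tau'$ of $\nu$ satisfies
$$f_{\tau'}(z)-f_{\tau'}(y)\le\mu(E_{\tau'}\wedge x_a\wedge\neg x_b)\le\mu(E_\nu\wedge x_a\wedge\neg x_b)\le R.$$
As $v\in\{y,z\}$, it follows that
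$$f_{\tau'}(z)\le f_{\tau'}(v)+R\qquad\text{and}\qquad f_{\tau'}(v)\le f_{\tau'}(y)+R.\tag{6}$$

If $\tau'$ is safe, the first inequality in (6) and (4) give $z\in B_{\tau'}$. Hence neither $\tau$ nor any earlier sibling is safe. Since $y\in B_\tau$, the second inequality in (6) and (4) give $f_\tau(v)\le\theta_\tau+R$. So $\tau$ is critical, and therefore active.

Steps 2–4 prove (ii). ∎

## 4. Proof of Theorem 2

Let $D=(V,A)$. Put
$$L=\lceil32\ln n\rceil,\qquad h=\left\lceil\frac{\log(4nL)}{\log(\Lambda/3)}\right\rceil=O\!\left(\frac{\log n}{\log\Lambda}\right).$$

**The relaxation.** For an integer $k\ge0$, consider the following linear program. For each $S\subseteq V$ with $|S|\le h+3$, its variables describe a probability distribution on the linear orders of $S$. These distributions must be consistent under restriction. Write $P$ for the resulting probabilities. For every vertex $v$ and every linear order $\sigma$ of at most $h+1$ vertices, require
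$$\sum_{ab\in A:\ v\in\{a,b\}}P(\sigma\text{ and }b\prec a)\le k\,P(\sigma).\tag{7}$$

The program has size $n^{O(h)}$. An optimal ordering gives a feasible point for $k=\operatorname{dw}(D)$. Compute the least feasible integer $k$ and a solution $P$. Then $k\le\operatorname{dw}(D)$.

**Splitting a set.** Let $W\subseteq V$ with $m=|W|\ge2$. Define a local distribution $\mu$ on $W$ as follows. To sample $(x_v)_{v\in S}$, choose $p\in W$ uniformly, sample an order of $S\cup\{p\}$ from $P$, and set $x_v=1$ exactly when $p\preceq v$.

For fixed $p$, a conjunction of at most $h$ literals is a disjoint union of orders of one set of at most $h+1$ vertices. Also, $x_a\wedge\neg x_b$ implies $b\prec a$. Summing (7) over these orders and averaging over $p$ shows that $\mu$ is $k$-bounded for $D[W]$.

We have
$$\frac1{m^2}\sum_{w,v\in W}d(w,v)=\frac1{m^3}\sum_{v,p,w\in W}P(v\prec p\preceq w)=\frac{\binom m3+\binom m2}{m^3}=\frac{1-m^{-2}}6\ge\frac18.$$
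The second equality holds because each 3-element subset and each 2-element subset of $W$ contributes exactly 1.

Take as centres all $w\in W$ with $\frac1m\sum_v d(w,v)\ge1/16$. Since $0\le d\le1$, there are at least $m/16$ centres. For the same reason, each centre $w$ has $d(w,v)>1/32$ for at least $m/32$ vertices $v$.

Apply Lemma 7 and partition $W$ by the value of $\iota$. By Lemma 7(i), each $B_j$ has at most $31m/32$ vertices, and the part with $\iota=\ell+1$ contains no centre. So every part has at most $31m/32$ vertices.

Arrange the parts by decreasing $\iota$. The backward arcs between different parts are then exactly the cut arcs.

**Recursion.** Start with $W=V$, and recursively split every part with at least two vertices. Use the same $P$ and fresh randomness each time. Since $(31/32)^Ln\le1$, each vertex takes part in at most $L$ splits. We obtain an ordering of $V$ in which every backward arc was cut in some split.

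Fix $v$, and let $T$ be the sum of the variables $T_v$ over the splits involving $v$. Lemma 7 holds conditionally on all earlier splits, so $\mathbb E\,2^T\le4^L$. Markov's inequality gives
$$\Pr[T>2L+\log(4n)]\le\frac1{4n}.$$
The probability that some split fails for $v$ is at most $L(3/\Lambda)^h\le1/(4n)$.

Take a union bound over $v$. With probability at least $1/2$, every vertex is incident with at most $\rho k$ backward arcs, where
$$\rho=2Q^3\bigl(2L+\log(4n)\bigr)=O(\Lambda^3\log^4n).$$
In particular, $\operatorname{dw}(D)\le\rho k$, which proves the deterministic statement. To find an ordering, repeat the rounding until this bound holds. The expected number of attempts is at most two. ∎

## 5. Two further consequences

In *min-max $s$–$t$ cut*, we seek a cut of a graph separating $s$ from $t$ that minimizes the maximum number of cut edges at a vertex.

In *min-max correlation clustering*, the edges of a graph are signed, and we seek a partition that minimizes the maximum number of disagreements at a vertex. A disagreement is a positive edge between parts or a negative edge inside a part.

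Charikar, Gupta and Schwartz [4] gave $O(\sqrt n)$-approximations for both problems on general graphs. For the second problem, [11] reports this as the best known ratio in August 2026.

**Corollary 8.** On general unweighted graphs, both problems have a randomized $O(\log^4n)$-approximation in time $n^{O(\log n)}$. For every fixed $\varepsilon>0$, both have a randomized polynomial-time $n^\varepsilon$-approximation.

*Proof.* Choose $\Lambda$ and $h$ as before. In a single application of Lemma 7, Markov's inequality and a union bound show that, with probability at least $1/2$, every vertex is incident with $O(kQ^3\log n)$ cut arcs.

For $s$–$t$ cut, replace each edge by two opposite arcs. By linear programming, find the least integer $k$ for which there is a $k$-bounded $\mu$ with $d(s,t)=1$. An optimal cut shows that $k$ is at most the optimum. Apply Lemma 7 with the single centre $s$. The set $B_1$ contains $s$ but not $t$, and every edge leaving it gives a cut arc.

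For correlation clustering, use consistent distributions $P$ on the partitions of sets of at most $h+2$ vertices. Impose the analogue of (7), where $\sigma$ is a partition of at most $h$ vertices and the sum counts disagreements at $v$. Take the least feasible integer $k$, which is at most the optimum.

Define $\mu$ by giving each part of the sampled partition an independent fair bit. Since $x_a\ne x_b$ implies that $a$ and $b$ are separated, $\mu$ is $k$-bounded for the digraph with two opposite arcs per positive edge. Moreover, $d(w,v)=\frac14P(w,v\text{ are separated})$.

Apply Lemma 7 with all vertices as centres, and cluster by $\iota$. Every positive disagreement gives a cut arc. Two vertices in the same cluster are each separated from its centre with $P$-probability at most $1/8$, so they are together with $P$-probability at least $3/4$. The constraint with empty $\sigma$ therefore bounds the number of negative disagreements at each vertex by $4k/3$. ∎

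Two questions about degreewidth remain open: the correct exponent of the logarithm, which these results place between 1 and 4, and whether a polylogarithmic ratio can be achieved in polynomial time.

## References

1. P. Aboulker, N. Oijid, R. Petit, M. Rocton, C.-L. Simon. Computing the degreewidth of a digraph is hard. *DMTCS* 28:2, #17, 2026. arXiv:2407.19270.
2. P. Austrin, V. Guruswami, J. Håstad. $(2+\varepsilon)$-Sat is NP-hard. *SIAM J. Comput.* 46, 2017.
3. N. A. Borsik, P. Madarasi. Vertex-ordering and arc-partitioning problems. arXiv:2509.05245, 2025.
4. M. Charikar, N. Gupta, R. Schwartz. Local guarantees in graph cuts and clustering. *IPCO* 2017.
5. T. Davot, L. Isenmann, S. Roy, J. Thiebaut. Degreewidth: a new parameter for solving problems on tournaments. *WG* 2023.
6. I. Dinur, D. Steurer. Analytical approach to parallel repetition. *STOC* 2014. arXiv:1305.1979.
7. R. Keeney, D. Lokshtanov. Degreewidth on semi-complete digraphs. *WG* 2024.
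8. N. Linial, M. Saks. Low diameter graph decompositions. *Combinatorica* 13, 1993.
9. D. Moshkovitz, R. Raz. Two-query PCP with subconstant error. *J. ACM* 57(5), Article 29, 2010.
10. N. Nisan. CREW PRAMs and decision trees. *SIAM J. Comput.* 20, 1991.
11. R. Rao K. N., J. Schlöter, S. Davies, A. Ouchene, Y. Nazari. Correlation clustering with random partial information. arXiv:2608.16315, 2026.
12. H. D. Sherali, W. P. Adams. A hierarchy of relaxations between the continuous and convex hull representations for zero-one programming problems. *SIAM J. Discrete Math.* 3, 1990.
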